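\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Bounded Multiplexes in Latin Hypercubes and in Polystochastic Matrices of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-multiplex in a latin hypercube is a multiset of entries that covers every hyperplane and every symbol exactly $k$ times, so a $1$-multiplex is a transversal. Wanless conjectured that a latin hypercube has a transversal unless its order and dimension are both even. This is known for orders up to $5$.

We prove the conjecture up to an absolute constant, for all orders, once the dimension is at least logarithmic in the order. Namely, if $n\geq 400\log_2 q$ and $k\geq 10^8$, then every $n$-dimensional latin hypercube of order $q$ has a $k$-multiplex, unless $n$ and $q$ are even and $k$ is odd. The exception is necessary. The same holds for the support of every polystochastic matrix. The case $k=1$ remains open.
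\end{abstract}

\section{Introduction}

Put $\Sigma_q=\{0,\ldots,q-1\}$, where $q\geq 2$. An \textit{$n$-dimensional latin hypercube of order $q$} is the Cayley table of an $n$-ary quasigroup, that is, of a map $f:\Sigma_q^n\to\Sigma_q$ which is bijective in each argument. We regard its entries as tuples $(x_0,\ldots,x_n)$ with $x_0=f(x_1,\ldots,x_n)$. Following~\cite{plex}, a multiset of $kq$ entries is called a \textit{$k$-multiplex} if every element of $\Sigma_q$ occurs exactly $k$ times in every position. A $k$-multiplex without repeated entries is a \textit{$k$-plex}, and a $1$-plex is a \textit{transversal}.

For latin squares, Ryser conjectured that a transversal exists whenever the order is odd, and Rodney conjectured that a $2$-plex always exists (see~\cite{wanless}). Montgomery~\cite{mont} proved that latin squares of large order $q$ have partial transversals of length $q-1$. The central problem in higher dimensions is the following.

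\begin{conjecture}[Wanless~\cite{wanless}]\label{conj}
If $n$ or $q$ is odd, then all $n$-dimensional latin hypercubes of order $q$ have transversals.
\end{conjecture}

Taranenko confirmed it for orders $2$ and $3$ in~\cite{survey}, and for order $4$ and for completely reducible quasigroups of odd arity in~\cite{source}. Order $5$ was settled by Perezhogin, Potapov and Vladimirov~\cite{five}. In~\cite{survey} the conjecture was extended to polystochastic matrices, and this extension was proved for order $4$ in~\cite{four}. Transversals have also been counted in iterated abelian groups of large order~\cite{eberhard}, and a random latin hypercube of fixed dimension and large order decomposes into transversals with high probability~\cite{random}.

The closest earlier work is~\cite{plex}, where the existence and the number of $k$-multiplexes are studied in iterated binary quasigroups. It is shown there, in particular, that the iterated group $\mathbb Z_q$ has no $k$-multiplex if $n$ and $q$ are even and $k$ is odd.

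Each of these results on hypercubes needs a small order, an algebraic structure or randomness. An arbitrary latin hypercube has an obvious $q$-plex, formed by the entries with $x_2=\ldots=x_n$, and we know of no published general bound better than $k=q$.

The purpose of this paper is to replace $q$ by an absolute constant, with exactly the parity condition predicted by Conjecture~\ref{conj}. We assume nothing about the hypercube except that $n\geq 400\log_2 q$. We do not prove Conjecture~\ref{conj} itself.

The proof uses absorption. The idea of extracting algebraic structure from short switchings between symbols comes from Montgomery's work on latin squares~\cite{mont}. Here the number of positions is unbounded and the switchings may overlap only a constant number of times, so the construction is different.

\section{Definitions and preliminary results}

A \textit{$d$-dimensional matrix of order $q$} is a function $A:\Sigma_q^d\to\mathbb R$. Positions are numbered $0,\ldots,d-1$. A \textit{line} is obtained by fixing all positions but one, and the \textit{hyperplane} $(i,a)$ consists of the tuples $x$ with $x_i=a$. A nonnegative matrix is \textit{polystochastic} if its sum over every line is $1$. The entries of an $n$-dimensional latin hypercube form the support of a polystochastic $(0,1)$-matrix of dimension $n+1$.

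From now on $A$ is a polystochastic matrix of dimension $d\geq 4$. A \textit{cell} is a tuple $x$ with $A(x)>0$. A \textit{$k$-multiplex} in $A$ is a multiset of cells covering every hyperplane exactly $k$ times.

If all positions but two are fixed, we get a doubly stochastic matrix. By Birkhoff's theorem it contains $q$ cells forming a permutation. In particular:
\begin{itemize}
\item[$(*)$] if values are prescribed in all positions but two, and fewer than $q/2$ values are forbidden in each of these two, then some cell meets all the requirements.
\end{itemize}

A \textit{box} is a set $C=C_0\times\ldots\times C_{d-1}\subseteq\Sigma_q^d$ whose \textit{deficiency} $w(C)=\max_i(q-|C_i|)$ is at most $q/10$. The hyperplane $(i,a)$ is \textit{inner} if $a\in C_i$ and \textit{outer} otherwise.

Let $e_{i,a}$ be free generators of an abelian group, one for each hyperplane, and put $[x]=\sum_i e_{i,x_i}$. A \textit{difference} in $C$ is a vector $e_{i,a}-e_{i,b}$ with $a,b\in C_i$. The zero vector counts as a difference in every position. We write $u\approx_r u'$ if $u-u'$ is a sum of at most $r$ terms $\pm[x]$, where the $x$ are cells lying in $C$.

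Let $\Lambda(C)$ be the group generated by the vectors $[x]$ of all cells in $C$. Let $G(C)$ be the group generated by the classes of the differences modulo $\Lambda(C)$. By $(*)$ we can fix a cell $o\in C$. For $a\in C_i$ we denote by $\lambda_i(a)\in G(C)$ the class of $e_{i,a}-e_{i,o_i}$. The \textit{value} of a tuple $x$, in which some positions may be missing, is
$$v(x)=-\sum_{i:\ x_i\in C_i}\lambda_i(x_i).$$
Every cell in $C$ has value $0$. The value of a multiset is the sum of the values of its members. Finally, put
$$\sigma_i=\sum_{a\in C_i}\lambda_i(a),\qquad \sigma=\sigma_0+\ldots+\sigma_{d-1}.$$

The next two lemmas describe the group $G(C)$. They are proved in the Appendix.

\begin{lemma}\label{add}
Let $C$ be a box of deficiency $w$, let $\delta,\delta'$ be differences, and let $j$ be a position. There are at least $q-3w$ pairs $(a,a')\in C_j^2$, with all $a$ distinct and all $a'$ distinct, such that $\delta+\delta'\approx_6 e_{j,a}-e_{j,a'}$. Consequently, every element of $G(C)$ is the class of a difference, and $|G(C)|\leq 2q$.
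\end{lemma}

\begin{lemma}\label{chain}
If two differences are congruent modulo $\Lambda(C)$, then they are joined by a sequence of differences in which consecutive terms are related by $\approx_{36}$.
\end{lemma}

We also need three known theorems. The \textit{stabilizer} of a subset $S$ of an abelian group is the subgroup $\{g: S+g=S\}$.

\begin{theorem}[Drisko~\cite{drisko}]\label{drisko}
Given $2t-1$ perfect matchings of $K_{t,t}$, not necessarily distinct, one can form a perfect matching by taking at most one edge from each of them.
\end{theorem}

\begin{theorem}[Kneser, see~\cite{nathanson}]\label{kneser}
Let $V_1,\ldots,V_t$ be nonempty subsets of a finite abelian group, and let $H$ be the stabilizer of $S=V_1+\ldots+V_t$. Then
$$|S|/|H|\geq 1+\sum_{j}\left(|V_j+H|/|H|-1\right).$$
\end{theorem}

\begin{theorem}[Aharoni and Berger~\cite{ab}, Meshulam~\cite{meshulam}]\label{ab}
Let a matroid of rank $r$ and a graph be given on the same finite set. Suppose that for every subset $D$ the set of elements having no neighbour in $D$ has rank at least $r-|D|/2$. Then some base of the matroid is an independent set of the graph.
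\end{theorem}

The last statement combines two results. By~\cite[Theorem 4.5]{ab}, such a base exists if for every subset $S$ the connectivity $\eta$ of the independence complex on $S$ is at least $r$ minus the rank of the complement of $S$. By~\cite{meshulam}, this connectivity is at least half of the total domination number of the graph induced on $S$. It remains to note that if $D$ totally dominates $S$, then all elements with no neighbour in $D$ lie outside $S$.

\section{Main results}

The proofs are given in the language of polystochastic matrices, which treats all positions alike. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a polystochastic matrix of order $q$ and dimension $d> 400\log_2 q$, and let $k\geq 10^8$. If $kd$ is even or $q$ is odd, then $A$ has a $k$-multiplex.
\end{theorem}

For latin hypercubes it takes the following form.

\begin{theorem}\label{latin}
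Let $Q$ be a latin hypercube of order $q$ and dimension $n\geq 400\log_2 q$.
\begin{enumerate}
\item If $n$ or $q$ is odd, then $Q$ has a $k$-multiplex for every $k\geq 10^8$.
\item If $n$ and $q$ are even, then $Q$ has a $k$-multiplex for every even $k\geq 10^8$.
\end{enumerate}
\end{theorem}

The iterated group $\mathbb Z_q$ shows that no odd $k$ can be added in the second clause. So in the range $n\geq 400\log_2q$, $k\geq 10^8$ the theorem determines exactly the triples $(n,q,k)$ for which all latin hypercubes have $k$-multiplexes.

The proof has three parts. In Section~\ref{sw} we choose a box and reserve cells that allow us to exchange any two symbols with the same image under $\lambda_0$. In Section~\ref{compl} we show that a small multiset which covers the outer hyperplanes correctly and has value $-k\sigma$ can be completed up to two such exchanges. In Section~\ref{outer} we construct this multiset. The parity condition is used only there.

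\section{Switchings in polystochastic matrices}\label{sw}

A \textit{triple} in a box $C$ is an element $(b,a,a')$ of $C_0^3$. In relations it stands for the vector $e_{0,b}+e_{0,a}-e_{0,a'}$. By Lemma~\ref{add}, the triples fall into exactly $|G(C)|$ classes modulo $\Lambda(C)$.

A \textit{net} is a set of triples such that no two of them are related by $\approx_{12}$ and each element of $C_0$ occurs in at most $20$ of them. Let $\nu(C)$ be the largest size of a net.

\begin{lemma}\label{net}
For every box $C$ we have $\nu(C)\leq 2q$. An inclusion-maximal net $N$ meets every class of triples. Any two triples of the same class are joined by a sequence whose interior terms belong to $N$ and whose consecutive terms are related by $\approx_{72}$.
\end{lemma}

\begin{proof}
Put $w=w(C)$. Consider a vector $u=e_{0,b}+\delta$, where $b\in C_0$ and $\delta$ is a difference. For every $b'\in C_0$ the vector $u-e_{0,b'}$ is a sum of two differences. So Lemma~\ref{add} gives at least $q-3w$ triples $(b',a,a')\approx_6 u$, with all $a$ distinct and all $a'$ distinct. The triples obtained from different members of a net are different. Hence
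$$\nu(C)\leq \frac{q^3}{(q-w)(q-3w)}\leq 2q.$$

At most $0.3q$ elements occur in $20$ triples of $N$. Since $q-3w\geq 0.7q$, we can choose the triple $(b',a,a')$ so that it avoids these elements. By the maximality of $N$, it is related by $\approx_{12}$ to a member of $N$. Thus every vector $u$ as above is related by $\approx_{18}$ to a member of $N$. In particular, $N$ meets every class.

Let $\tau$ and $\tau'$ be triples of the same class. Choose differences with $\tau\approx_6 e_{0,o_0}+\delta$ and $\tau'\approx_6 e_{0,o_0}+\delta'$, and join $\delta$ to $\delta'$ by Lemma~\ref{chain}. Add $e_{0,o_0}$ to each term and replace the result by a member of $N$ related to it by $\approx_{18}$. Together with $\tau$ and $\tau'$, this gives the required sequence.
\end{proof}

The relations in Lemma~\ref{net} may all have to pass through a few hyperplanes. We avoid this by removing hyperplanes whenever their removal substantially increases the group or the nets.

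\begin{proposition}\label{switch}
There are a box $C$ with $w(C)\leq q/150$ and a multiset $R$ of at most $432q$ cells in $C$ with the following properties.
\begin{enumerate}
\item $R$ covers every hyperplane at most $3\cdot 10^7$ times.
\item If $a,b\in C_0$ and $\lambda_0(a)=\lambda_0(b)$, then $e_{0,b}-e_{0,a}=\sum_{x\in R}\varepsilon_x[x]$, where each member of the multiset has a coefficient $\varepsilon_x\in\{0,1,-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a box $C$ that maximizes
$$\nu(C)+|G(C)|-600\,w(C).$$
This quantity is positive for the box $\Sigma_q^d$. Therefore $600\,w(C)\leq 4q$, as required.

Let $N$ be a net of size $\nu(C)$, and let $V$ consist of $N$ and all triples $(b,b,b)$ with $b\in C_0$. Then $|V|\leq 3q$. Put $L=2\cdot 10^5$ and define a multigraph on $V$. An edge between $\tau$ and $\tau'$ is an expression of $\tau-\tau'$ as a signed sum of at most $144$ cells in $C$, together with one of $L$ colours. By Lemma~\ref{net}, the components of this multigraph correspond to the classes of triples. So its graphic matroid has rank $r=|V|-|G(C)|$.

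Say that two edges \textit{conflict} if they have the same colour and some hyperplane contains a cell of each of them. We check the hypothesis of Theorem~\ref{ab} for the graph of conflicts.

Let $D$ be a set of edges. We may assume that $|D|<6q$, because $r\leq 3q$. Some colour $\gamma$ appears on at most $|D|/L$ edges of $D$. Delete from $C$ all hyperplanes containing cells of these edges. In each position we delete at most
$$s=144|D|/L<q/200$$
hyperplanes, so the result is a box $C'$. The choice of $C$ implies
\begin{equation}\label{pot}
\nu(C')+|G(C')|\leq \nu(C)+|G(C)|+600s.
\end{equation}
An edge of colour $\gamma$ with all its cells in $C'$ conflicts with no edge of $D$. Let us bound the number of components that such edges form on $V$.

Let $V'$ be the set of members of $V$ that are triples in $C'$. Then $|V\setminus V'|\leq 21s$, and $N\cap V'$ is a net in $C'$ of size at least $\nu(C)-20s$. Extend it to a maximal net $N'$ in $C'$, and call the members of $N'\setminus V'$ \textit{new}. There are at most $\nu(C')-\nu(C)+20s$ new triples.

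Consider the graph on $V'$ given by the relation $\approx_{144}$ in $C'$. At most $|G(C')|$ of its components contain all members of $V'$ from their class modulo $\Lambda(C')$. By Lemma~\ref{net} applied to $C'$, every other component contains a triple related by $\approx_{72}$ to a new triple. One new triple cannot serve two components, since they would then be joined by an edge. So the number of components on $V$ is at most
$$|G(C')|+\bigl(\nu(C')-\nu(C)+20s\bigr)+21s.$$
By~\eqref{pot}, this is at most $|G(C)|+641s\leq |G(C)|+|D|/2$, which is the required bound on the rank.

Theorem~\ref{ab} now gives a spanning forest without conflicts. Let $R$ consist of all cells of its edges, counted with multiplicity. Then $|R|\leq 144\cdot 3q$. A hyperplane meets at most one edge of each colour, so it is covered at most $144L\leq 3\cdot 10^7$ times. If $\lambda_0(a)=\lambda_0(b)$, then the forest contains a path from $(a,a,a)$ to $(b,b,b)$. Summing along this path gives the second property.
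\end{proof}

For the rest of the paper we fix $C$ and $R$ from this proposition and write $G=G(C)$ and $w=w(C)$.

\section{Subcubes and completion of partial multiplexes}\label{compl}

Suppose from now on that $d>400\log_2 q$, and put
$$m=\lceil 150\log_2 q\rceil,\qquad \epsilon=q^{-6}.$$
Then $d\geq 2m+1$.

Let $i$ be a position and let $B$ be a set of $m$ other positions. Choose a pair $a_j,b_j\in C_j$ for each $j\in B$ and an element $y_j\in C_j$ for each $j\notin B\cup\{i\}$. Letting $y_j$ be $a_j$ or $b_j$ for $j\in B$, we obtain a family of $2^m$ tuples $y$, counted with multiplicity, in which position $i$ is missing. We call this family a \textit{subcube of direction $i$}. We write $(y;a)$ for the tuple $y$ with $a$ inserted in position $i$. A subcube is \textit{good} if
\begin{itemize}
\item for every $a\in\Sigma_q$, the average of $A(y;a)$ over the subcube differs from $1/q$ by at most $\epsilon$;
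\item for every $g\in G$, the proportion of tuples with $v(y)=g$ differs from $1/|G|$ by at most $\epsilon$.
\end{itemize}

The following lemma is a second moment computation, which is carried out in the Appendix.

\begin{lemma}\label{sample}
Fix $i$, $B$ and the elements $y_j$ for $j\notin B\cup\{i\}$. For each $j\in B$ let $M_j$ be a multiset over $C_j$ in which every element has relative frequency at most $\frac{5}{4q}$. Draw $a_j,b_j$ from $M_j$ at random without replacement, independently for different $j$. Then the subcube is good with probability at least $1-3q^{-49}$.
\end{lemma}

\begin{proposition}\label{complete}
Let $k\leq 2\cdot 10^8$. Let $P$ be a multiset of at most $kq/5$ cells that covers every outer hyperplane exactly $k$ times and every inner hyperplane at most $k-2$ times. Suppose that $v(P)=-k\sigma$. Then $P$ is contained in a multiset $P'$ of cells such that
$$\sum_{x\in P'}[x]=k\sum_{i}\sum_{c\in\Sigma_q}e_{i,c}+(e_{0,b}-e_{0,a})+(e_{0,b'}-e_{0,a})$$
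for some $a,b,b'\in C_0$ with $\lambda_0(a)=\lambda_0(b)=\lambda_0(b')$.
\end{proposition}

\begin{proof}
Let $M_i$ be the multiset in which the multiplicity of $c$ is $k$ minus the number of cells of $P$ in the hyperplane $(i,c)$. It is supported on $C_i$ and has size $t=kq-|P|\geq 4kq/5$. So it satisfies the condition of Lemma~\ref{sample}. Moreover,
\begin{equation}\label{zero}
\sum_i\sum_{c\in M_i}\lambda_i(c)=k\sigma+v(P)=0.
\end{equation}
Choose $g\in G$ for which $U=\lambda_0^{-1}(g)$ has at least $(q-w)/|G|$ elements, and take $a\in U$. Order $M_0$ as $s_1,\ldots,s_t$ with $s_{t-1}=s_t=a$. Order the other multisets $M_i$ uniformly and independently at random. This gives tuples $y^1,\ldots,y^t$ with position $0$ missing.

Fix two disjoint sets of $m$ nonzero positions. Let $B_j$ denote the first of them for odd $j$ and the second for even $j$. Given sets $T_j\subseteq B_j$ for $1\leq j<t$, we exchange the entries of $y^j$ and $y^{j+1}$ in the positions of $T_j$. No entry takes part in two exchanges. The resulting tuples $z^1,\ldots,z^t$ still use the multisets $M_i$. The tuple $z^j$ depends only on $T_{j-1}$ and $T_j$, where $T_0=T_t=\emptyset$. If $j<t$ and $T_{j-1}$ is fixed, then $z^j$ runs through a subcube of direction $0$ as $T_j$ varies. The tuple $z^t$ runs through a subcube as $T_{t-1}$ varies.

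For $1\leq j\leq t-2$ let $\mathcal T_j$ be a list of $100q^2$ uniformly random subsets of $B_j$, with all choices independent. Put $\mathcal T_0=\{\emptyset\}$. We want the following to hold.
\begin{enumerate}
\item For all $j\leq t-2$ and $T_{j-1}\in\mathcal T_{j-1}$ there is $T_j\in\mathcal T_j$ such that $(z^j;s_j)$ is a cell.
\item For all $T_{t-2}\in\mathcal T_{t-2}$ the subcube of $z^{t-1}$ is good. The subcube of $z^t$ is also good.
\end{enumerate}
Condition on one member of $\mathcal T_{j-1}$ and on the orderings in the positions outside $B_j$. Then Lemma~\ref{sample} applies to the subcube of $z^j$. It applies to the subcube of $z^t$ in the same way. If the subcube of $z^j$ is good, then a random $T_j$ makes $(z^j;s_j)$ a cell with probability at least $1/q-\epsilon\geq 1/(2q)$, because $A\leq 1$. So each single requirement fails with probability at most $3q^{-49}+e^{-50q}\leq 4q^{-49}$. There are at most $100q^2t\leq q^{38}$ requirements. Hence all of them can be met.

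Choose $T_1,\ldots,T_{t-2}$ in turn so that $(z^j;s_j)$ is a cell for every $j\leq t-2$. These cells lie in $C$ and have value $0$. By~\eqref{zero}, for every choice of $T=T_{t-1}$ we have $v(z^{t-1})+v(z^t)=2g$. Put
$$\alpha(T)=\sum_{b\in U}A(z^{t-1};b),\qquad \alpha'(T)=\sum_{b\in U}A(z^{t};b).$$
Both numbers lie in $[0,1]$. Since cells in $C$ have value $0$, both vanish unless $v(z^{t-1})=v(z^t)=g$. This happens for a proportion at most $1/|G|+\epsilon$ of the sets $T$. On the other hand, the average of $\alpha+\alpha'$ is at least
$$\frac{2(q-w)}{q|G|}-2q\epsilon>\frac1{|G|}+\epsilon,$$
where we used $w\leq q/150$ and $|G|\leq 2q$. So $\alpha(T)+\alpha'(T)>1$ for some $T$. For this $T$ there are cells $(z^{t-1};b)$ and $(z^t;b')$ with $b,b'\in U$. Adding the $t$ constructed cells to $P$ gives $P'$.
\end{proof}

\section{Covering of outer hyperplanes}\label{outer}

Let $X_i=\Sigma_q\setminus C_i$. A cell is \textit{clean} if it lies in exactly one outer hyperplane. A \textit{round} in position $i$ is a set of clean cells, one in the hyperplane $(i,a)$ for each $a\in X_i$. We first find out which values a round can have.

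\begin{lemma}\label{round}
Let $H$ be a subgroup of index $h$ in $G$, and let a good subcube of direction $i$ be given. Join $a\in\Sigma_q$ to the coset $v(y)+H$ whenever $y$ is in the subcube and $(y;a)$ is a cell.
\begin{enumerate}
\item If $h$ does not divide $q$, then $\sum_{a\in X_i}(\deg a-1)\geq h/2$ in this bipartite graph.
\item If $h$ divides $q$, then $X_i$ can be matched along edges of the graph onto a multiset $Y_i$ of cosets which does not depend on the subcube. The sum of $Y_i$ in $G/H$ is $\theta-\sigma_i$, where $\theta=\frac qh\sum_{g\in G/H}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the edge between $a$ and a coset the weight $2^{-m}\sum A(y;a)$, where $y$ runs over the tuples of the subcube with value in this coset. The total weight at $a$ is within $\epsilon$ of $1/q$. Since line sums equal $1$, the total weight at a coset is within $|H|\epsilon$ of $1/h$. So if $W\subseteq\Sigma_q$ has neighbourhood $Z$, then $|W|/q\leq |Z|/h+3q\epsilon$. As $3q\epsilon<1/(qh)$, in fact
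\begin{equation}\label{hall}
|W|/q\leq |Z|/h.
\end{equation}
Note that an element $a\in C_i$ has exactly one neighbour, namely $\lambda_i(a)+H$.

1. Summing~\eqref{hall} over the components $(W,Z)$ of the graph, we see that equality holds for each of them. Since $h$ does not divide $q$, every component has $|Z|\geq 2$. By connectivity, $\sum_{a\in W}(\deg a-1)\geq |Z|-1\geq |Z|/2$. Now sum over the components.

2. By~\eqref{hall} and Hall's theorem, we can assign a neighbour to every $a\in\Sigma_q$ so that each coset is used $q/h$ times. The cosets assigned to $C_i$ are determined in advance and have sum $\sigma_i$. Let $Y_i$ consist of the remaining ones.
\end{proof}

We need $k$ rounds in each position. Since $d$ is unbounded, their union is far too large, and the cells of different rounds have to be merged. A merger may change the value. When it does, we keep both alternatives and use them later to correct the value.

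\begin{proposition}\label{cover}
Let $k\geq 2000$, and let $kd$ be even or $q$ be odd. There is a multiset $P$ of at most $kq/40$ cells with $v(P)=-k\sigma$ that covers every outer hyperplane exactly $k$ times and every inner hyperplane at most $k/4+1$ times.
\end{proposition}

\begin{proof}
We maintain a collection of \textit{items}. An item is a set of tuples, and it \textit{meets} a hyperplane if one of its tuples lies there. In the end each item contributes at most one cell to $P$.

An inner hyperplane is \textit{light} if fewer than $k/4$ items meet it. Whenever an item is created or changed, the inner hyperplanes that it newly meets will be light. So no inner hyperplane is ever met by more than $k/4+1$ items. We check below that in each position the number of incidences between items and inner hyperplanes never exceeds
\begin{equation}\label{inc}
10q+3kw\leq kq/40.
\end{equation}
Hence each position always has at least $q-w-q/10\geq 4q/5$ light hyperplanes. Thus we can apply $(*)$ with light hyperplanes only. Also, by Lemma~\ref{sample}, in every direction there is always a good subcube that meets only light hyperplanes.

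\medskip
\textit{Step 1. A subgroup of index dividing $q$.} Let $a_1,\ldots,a_t$ contain each element of $X_0$ twice. Put $S_0=\{0\}$, and for $j=1,\ldots,t$ do the following. Consider the clean cells in the hyperplane $(0,a_j)$ all of whose inner hyperplanes are currently light. Let $V_j$ be the set of their values, which is nonempty, and put $S_j=S_{j-1}+V_j$. Choosing greedily, we find at most $|S_j|-|S_{j-1}|+1$ of these cells whose set of values $V_j'$ satisfies $S_{j-1}+V_j'=S_j$. These cells form one item. Altogether the items of this step contain at most $|G|+2w\leq 3q$ cells. Every element of $S_t$ is the value of a choice of one cell from each of them.

Let $H$ be the stabilizer of $S_t$, and let $h$ be its index. Take a good subcube of direction $0$ meeting only hyperplanes that are light at the end of this step. These hyperplanes were light throughout the step. So in the graph of Lemma~\ref{round} all neighbours of $a_j$ are contained in $V_j+H$. If $h$ did not divide $q$, then Lemma~\ref{round} and Theorem~\ref{kneser} would give
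$$|S_t|/|H|\geq 1+2\cdot h/2>h,$$
which is impossible. So $h$ divides $q$. By the second part of Lemma~\ref{round}, the set $S_t$ meets the coset $2(\theta-\sigma_0)$ of $H$, and therefore contains it. Thus the items of this step supply two rounds in position $0$ whose total value is any prescribed element of this coset.

\medskip
\textit{Step 2. The remaining rounds.} Choose, one after another, $2q+kw$ cells in $C$ meeting only light hyperplanes. Each of them is an item, called a \textit{carrier}. Initially all carriers are \textit{active}. We also maintain a set $S\subseteq G$, initially $\{0\}$, and denote its current stabilizer by $H'$.

We construct $k-2$ rounds in position $0$ and $k$ rounds in every other position, one round at a time. For a round in position $i$ with $X_i\neq\emptyset$, create in turn $2|X_i|-1$ items, each a good subcube of direction $i$ meeting only light hyperplanes. By Lemma~\ref{round}, each subcube gives a perfect matching between $X_i$ and $Y_i$. By Theorem~\ref{drisko}, there is a round of value $\theta-\sigma_i$ modulo $H$ that takes at most one cell from each subcube. Replace the used subcubes by these cells and discard the others. If $X_i=\emptyset$, then the round is empty, and its value is $\theta-\sigma_i$ modulo $H$ by the same lemma.

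If $i\in\{1,2\}$, we keep the cells of the round as they are. Otherwise we treat each cell $c$ of the round as follows. Take an active carrier $x$ with $x_i\in C_i$. By $(*)$, there is a cell $x'$ that has $x'_i=c_i$, lies in light hyperplanes in positions $1$ and $2$, and agrees with $x$ elsewhere. Carriers never lie in outer hyperplanes in positions $1$ and $2$, so $x'$ covers the same outer hyperplanes as $x$ and $c$ together. Put
$$g=v(x')-v(x)-v(c).$$
\begin{itemize}
\item If $g\in H'$, discard $c$ and replace the carrier $x$ by $x'$. It stays active.
\item If $g\notin H'$, keep $c$, add $x'$ to the item of $x$, and declare this carrier inactive. Replace $S$ by $S\cup(S+g)$. We call this a \textit{switch}. By default it contributes $x$ and $c$, but it may contribute $x'$ instead.
\end{itemize}
Every switch enlarges $S$, so there are fewer than $2q$ switches. Hence more than $kw$ carriers are always active. At most $kw$ of them receive an outer hyperplane in position $i$, so a suitable $x$ always exists.

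Let us check~\eqref{inc}. In each position the items of Step 1 give at most $3q$ incidences. The carriers give at most $2q+kw$, and the cells $x'$ and $c$ of the switches give at most $4q$ more. The rounds in positions $1$ and $2$ give at most $2kw$, and the round under construction gives at most $4w\leq q$. The sum is $10q+3kw$. The same count bounds the number of items.

\medskip
\textit{Step 3. Correction of the value.} The stabilizer of $S\cup(S+g)$ contains that of $S$. So all changes of value caused by replacements in Step 2 lie in the final subgroup $H'$. The final set $S$ consists of the changes of value that the switches can produce, and $H'\subseteq S$ because $0\in S$. We can therefore set the switches so that the cells of Step 2 have the same total value as the original rounds. Modulo $H$ this value is
$$(kd-2)\theta-k\sigma+2\sigma_0.$$
Adding two rounds from Step 1, we can obtain any element of the coset $kd\theta-k\sigma$ of $H$.

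The sum of all elements of a finite abelian group has order at most $2$, so $2\theta=0$. If $q$ is odd, then $h$ is odd and $\theta=0$. Under our assumption, therefore, $kd\theta=0$, and the value $-k\sigma$ is attained. The resulting multiset $P$ has all the required properties.
\end{proof}

\section{Multiplexes in polystochastic matrices and concluding remarks}

\begin{proof}[Proof of Theorem~\ref{main}]
The union of a $k$-multiplex and a $k'$-multiplex is a $(k+k')$-multiplex. Since $10^8$ is even, it suffices to consider $10^8\leq k<2\cdot 10^8$.

Take the multiset from Proposition~\ref{cover} and add two copies of $R$. The cells of $R$ lie in $C$, so the value and the covering of outer hyperplanes do not change. The new multiset has at most $kq/40+864q\leq kq/5$ cells. It covers every inner hyperplane at most $k/4+1+6\cdot 10^7\leq k-2$ times. Proposition~\ref{complete} extends it to a multiset $P'$.

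By Proposition~\ref{switch}, the excess $(e_{0,b}-e_{0,a})+(e_{0,b'}-e_{0,a})$ of $P'$ is an integer combination of the members of $R$ with coefficients of absolute value at most $2$. Subtract this combination from $P'$. Since $P'$ contains two copies of $R$, all multiplicities remain nonnegative. The result covers every hyperplane exactly $k$ times.
\end{proof}

Theorem~\ref{latin} is the case of $(0,1)$-matrices of dimension $d=n+1$.

We have not tried to optimize the constants. The multiplexes constructed here may contain repeated cells, and our theorems say nothing about dimensions below $400\log_2q$.

The method does not reach $k=1$, because the multiset $R$ alone may be larger than a transversal. There is also an additive problem in the way. Let $q$ be odd, let $f$ be a quasigroup of any arity on $\mathbb Z_q$, and consider the quasigroup $f(y)+z_1+\ldots+z_r$. Extensions of this kind appear in~\cite{cw}. Summing over a transversal of the extension, we obtain $q$ entries of $f$, pairwise different in every argument, whose symbols add up to $0$. So a proof of Conjecture~\ref{conj}, even for very large dimensions only, must produce such a zero-sum diagonal in every latin hypercube of odd order.

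\section{Appendix}

\textbf{Proof of Lemma~\ref{add}}

\begin{proof}
Suppose first that $\delta$ and $\delta'$ lie in two different positions other than $j$. Choose a fourth position $l$. Take tuples $u,u'$ with positions $j$ and $l$ missing, with entries in the sets $C_i$, such that $[u]-[u']=\delta+\delta'$. By Birkhoff's theorem, there are permutations $\pi,\pi'$ of $\Sigma_q$ such that $(u,t,\pi(t))$ and $(u',t,\pi'(t))$ are cells for all $t$. Here $t$ stands in position $l$ and its image stands in position $j$. For at least $q-3w$ values of $t$ both cells lie in $C$, and then
$$\delta+\delta'\approx_2 e_{j,\pi'(t)}-e_{j,\pi(t)}.$$

Taking $\delta'=0$, we see that a difference can be moved to any other position at the cost of two cells. The general case reduces to the first one by moving $\delta$ and $\delta'$, and the total cost is at most $6$.

By induction, every sum of differences is congruent to a single difference. Each element of $G(C)$ is therefore represented by at least $q-3w$ of the at most $q^2$ pairs in position $j$. Hence $|G(C)|\leq q^2/(q-3w)\leq 2q$.
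\end{proof}

\noindent\textbf{Proof of Lemma~\ref{chain}}

\begin{proof}
For all differences $\delta,\delta'$ fix a difference $\delta\oplus\delta'\approx_6\delta+\delta'$. Call two differences \textit{close} if they are related by $\approx_{24}$. Let $\sim$ be the equivalence relation generated by the close pairs and by the pairs $(\delta\oplus\beta,\ \delta'\oplus\beta)$ with $\delta,\delta'$ close. All generating pairs are related by $\approx_{36}$. So it suffices to prove that congruent differences are equivalent.

The operation $\oplus$ is commutative and associative up to closeness. If $\delta$ and $\delta'$ are close, then
$$(\delta\oplus\beta)\oplus\beta'\sim\delta\oplus(\beta\oplus\beta')\sim\delta'\oplus(\beta\oplus\beta')\sim(\delta'\oplus\beta)\oplus\beta'.$$
Thus adding $\beta'$ takes generating pairs of both kinds to equivalent pairs, and $\sim$ is a congruence for $\oplus$. Also $\delta\oplus 0\sim\delta$ and $\delta\oplus(-\delta)\sim 0$. So the equivalence classes $\bar\delta$ form an abelian group.

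Define a homomorphism $\varphi$ into this group by $\varphi(e_{i,a})=\overline{e_{i,a}-e_{i,o_i}}$ for $a\in C_i$. Since
$$(e_{i,a}-e_{i,b})\oplus(e_{i,b}-e_{i,o_i})\approx_6 e_{i,a}-e_{i,o_i},$$
we have $\varphi(\delta)=\bar\delta$ for every difference $\delta$. It remains to show that $\varphi$ vanishes on $\Lambda(C)$.

By $(*)$, every tuple $u\in C$ differs from some cell in $C$ in at most two positions. So Lemma~\ref{add} gives a difference $\delta_u\approx_8[u]-[o]$. If $u,u'\in C$ differ in one position, then
$$\delta_u\oplus([u']-[u])\approx_{22}\delta_{u'}.$$
We have $\delta_o\sim 0$ and $\varphi([o])=0$. Passing from $o$ to $u$ one position at a time, we get $\varphi([u])=\bar\delta_u$. If $u$ is a cell, then $\delta_u\approx_{10}0$, and so $\varphi([u])=0$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{sample}}

\begin{proof}
Let $\mu$ be the frequency distribution of $M_j$. For every function $\phi:\Sigma_q\to\mathbb C$, sampling without replacement gives
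$$\mathbb E\,\phi(a_j)\overline{\phi(b_j)}=\frac{|M_j|\,|\mathbb E_\mu\phi|^2-\mathbb E_\mu|\phi|^2}{|M_j|-1}\leq|\mathbb E_\mu\phi|^2.$$
Therefore
\begin{equation}\label{var}
\mathbb E\left|\frac{\phi(a_j)+\phi(b_j)}2\right|^2\leq\frac12\,\mathbb E_\mu|\phi|^2+\frac12\,|\mathbb E_\mu\phi|^2.
\end{equation}
We show that each deviation in the definition of a good subcube has second moment at most $(3/4)^m$.

Let $W$ be the space of real functions on $\Sigma_q$ with zero sum, equipped with the Euclidean norm. For $\phi\in W$ we have $\mathbb E_\mu\phi^2\leq\frac5{4q}\|\phi\|^2$ and
$$|\mathbb E_\mu\phi|^2\leq\|\phi\|^2\sum_c\Bigl(\mu(c)-\frac1q\Bigr)^2\leq\frac1{4q}\|\phi\|^2.$$
So the left-hand side of~\eqref{var} is a positive semidefinite quadratic form on $W$ of norm at most $\frac3{4q}$. Fix $a\in\Sigma_q$ and regard $F(y)=A(y;a)-1/q$ as a function of $(y_j)_{j\in B}\in\Sigma_q^m$. All its line sums vanish, so $F\in W^{\otimes m}$. Also $\|F\|^2\leq q^m$. By independence, the second moment of the average of $F$ over the subcube is the value at $F$ of the tensor product of these quadratic forms. It is at most $\left(\frac3{4q}\right)^mq^m=(3/4)^m$.

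Now let $\chi$ be a nontrivial character of $G$, and put $Z=\sum_{c\in C_j}\chi(\lambda_j(c))$. Choose $g\in G$ with $|1-\chi(g)|\geq 1$. By Lemma~\ref{add}, there are at least $q-3w$ pairs $(c,c')\in C_j^2$ with $\lambda_j(c)-\lambda_j(c')=g$, with all $c$ distinct and all $c'$ distinct. The corresponding terms cancel in $Z-\chi(g)Z$, so $|Z|\leq 6w$. The measure $\mu$ is obtained from the constant $\frac5{4q}$ on $C_j$ by subtracting a nonnegative measure of mass at most $1/4$. Hence
$$|\mathbb E_\mu\,\chi\circ\lambda_j|\leq\frac5{4q}\cdot 6w+\frac14\leq\frac12,$$
and the right-hand side of~\eqref{var} for $\phi=\chi\circ\lambda_j$ is at most $3/4$. The average of $\chi(v(y))$ over the subcube factors over $j\in B$, so its second moment is at most $(3/4)^m$. By Fourier inversion and the triangle inequality, the same bound holds for the deviation from $1/|G|$ of the proportion of tuples with any given value.

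There are at most $3q$ conditions in the definition of a good subcube. By Chebyshev's inequality, the probability that one of them fails is at most
$$3q\,\epsilon^{-2}(3/4)^m\leq 3q^{13}q^{-62}=3q^{-49}.\qedhere$$
\end{proof}

\end{document}
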